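\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fCM}{\mathfrak{CM}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\raj}{\mathrm{raj}}
\newcommand{\rajc}{\mathrm{rajcode}}
\newcommand{\pipes}{\mathsf{Pipes}}
\newcommand{\Rothe}{\mathsf{RD}}
\newcommand{\hd}{\widehat{\partial}}
\newcommand{\od}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
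\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Regularity of matrix Schubert varieties]{A short proof of the regularity formula for matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pechenik, Speyer, and Weigandt computed the Castelnuovo--Mumford regularity of matrix Schubert varieties by finding the degree of every Grothendieck polynomial. They also found the leading term of its highest-degree part, and showed that the highest-degree part of a double Grothendieck polynomial factors. We obtain these results together from one short induction that starts at the dominant permutations. The induction keeps track of a cone containing the exponents of the highest-degree part. This cone shows that the predicted leading term survives each divided difference, so no extremal pipe dream or chain has to be constructed.
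\end{abstract}

\maketitle

\section{Introduction}

To each permutation $w\in S_n$, Fulton \cite{Fulton} attached a \emph{matrix Schubert variety} $X_w$, defined by rank conditions on $n\times n$ matrices. These varieties are Cohen--Macaulay, and their $K$-polynomials are given by the \emph{Grothendieck polynomials} $\fG_w(\bx)$ of Lascoux and Sch\"utzenberger \cite{LS,KM05}. As Rajchgot observed (see \cite{RRRSW}), it follows that the Castelnuovo--Mumford regularity of $X_w$ is known once the degree of $\fG_w(\bx)$ is known.

Pechenik, Speyer, and Weigandt \cite{PSW} found this degree. Let $L_i(w)$ be the greatest length of an increasing subsequence of $w$ whose first term is $w(i)$. The \newword{Rajchgot code} and \newword{Rajchgot index} of $w$ are
\[
\rajc(w)=(r_1,\dots,r_n)\quad\text{and}\quad \raj(w)=r_1+\dots+r_n,
\quad\text{where } r_i=n+1-i-L_i(w).
\]
The highest-degree parts of the single and double Grothendieck polynomials, with signs chosen to make their coefficients positive, are the \newword{Castelnuovo--Mumford polynomials} $\fCM_w(\bx)$ and $\fCM_w(\bx;\by)$. Our purpose is to give a short proof of the main theorem of \cite{PSW}.

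\begin{theorem}[{\cite[Theorem~1.1]{PSW}}]\label{thm:degree}
Let $w\in S_n$. Then $\fCM_w(\bx)$ has degree $\raj(w)$, and its leading monomial is $\bx^{\rajc(w)}$ in every term order with $x_1<\dots<x_n$. The variety $X_w$ has Castelnuovo--Mumford regularity $\raj(w)-\inv(w)$.
\end{theorem}

\begin{example}
For $w=14523$ we have $(L_1,\dots,L_5)=(3,2,1,2,1)$, so $\rajc(w)=(2,2,2,0,0)$. Since $w$ has four inversions, $X_w$ has regularity $6-4=2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Combine Corollary~\ref{cor:leading} with Equation~\eqref{eq:reg}.
\end{proof}

The same induction proves the refinement of Theorem~\ref{thm:degree} for two sets of variables. Let $\pi(w)$ be the set partition of $\{1,\dots,n\}$ in which $i$ and $j$ share a block when $L_i(w)=L_j(w)$. The \emph{Rajchgot polynomials} $\fR_\pi$ are certain single Castelnuovo--Mumford polynomials, one for each set partition; we recall them in Section~\ref{sec:rajchgot}.

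\begin{theorem}[{\cite[Theorem~1.4]{PSW}}]\label{thm:double}
Let $w\in S_n$. Then
\[
\fCM_w(\bx;\by)=\fR_{\pi(w)}(\bx)\,\fR_{\pi(w^{-1})}(\by).
\]
In every term order with $x_1<\dots<x_n$ and $y_1<\dots<y_n$, the leading monomial of this polynomial is $\bx^{\rajc(w)}\by^{\rajc(w^{-1})}$, and its coefficient is $1$. Consequently, $\fCM_w(\bx)=\fR_{\pi(w^{-1})}(1,\dots,1)\,\fR_{\pi(w)}(\bx)$, with leading coefficient $\fR_{\pi(w^{-1})}(1,\dots,1)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:induction} gives a factorization and Corollary~\ref{cor:leading} gives the leading term. The factors are identified in Theorem~\ref{thm:identify}. For the last sentence, set $\by=(1,\dots,1)$.
\end{proof}

The proof in \cite{PSW} has several stages. The degree is found by placing $w$ between a layered and a dominant permutation in two-sided weak order. The factorization comes from a Cauchy identity and the structure of weak order intervals. The leading monomial is bounded using planar histories, and is then attained by surgery on pipe dreams. Dreyer, M\'esz\'aros, and St.~Dizier \cite{DMS} gave a second proof of Theorem~\ref{thm:degree} through an analysis of climbing chains in Bruhat order, and Hafner \cite{Hafner} treated the vexillary case with bumpless pipe dreams. Explicit pipe dreams and bumpless pipe dreams attaining the leading monomial were constructed by Chou and Yu \cite{CY} and by Han and Sun \cite{HS}, respectively.

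Our argument runs as follows. If $w(i)<w(i+1)$, then the operator $\hd_if=\partial_i(x_{i+1}f)$ sends $\fCM_{ws_i}(\bx;\by)$ either to $\fCM_w(\bx;\by)$ or to zero. The difficulty is to exclude zero without already knowing the degrees. We do so by strengthening the inductive hypothesis: every exponent of the $\bx$-factor differs from $\rajc(w)$ by a sum of roots $\eps_j-\eps_k$ with $j<k$ and $L_j(w)>L_k(w)$. At each step of the induction, $\eps_i-\eps_{i+1}$ is not among the roots allowed for $ws_i$, so nothing can cancel the image of the leading term. This one hypothesis gives the degree, the leading monomial in all the term orders at once, and the coefficient $1$. The factorization persists because $\hd_i$ acts on only one factor.

Several ingredients have earlier sources, although we prove each of them here. The numbers $L_i(w)$ encode the blob diagram of \cite{PSW}. Lemma~\ref{lem:flat} is one direction of \cite[Proposition~5.7]{PSW}, and we keep their idea of choosing a minimal $132$-pattern. The operator $\hd_i$ appears in \cite[Section~6.1]{PSW}, where it is used to compute Rajchgot polynomials after the degree formula has been proved. Pan and Yu \cite{PY} use a recursion to find leading terms of top Lascoux polynomials. The closest argument to ours is that of Han, Ma, and Sun \cite[Sections~4--5]{HMS}, who descend from a dominant permutation and use positivity to bound exponents under $\hd_i$; they take the theorems of \cite{PSW} as input. Our cone is modeled on the familiar cone of weights at an extremal weight of a Demazure module. What is new here is Lemma~\ref{lem:apex} and its use to prove these theorems in a single induction.

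Section~\ref{sec:background} collects standard facts. Section~\ref{sec:levels} proves the one lemma on permutations that the induction requires, and Section~\ref{sec:degrees} carries out the induction, completing the proof of Theorem~\ref{thm:degree}. Section~\ref{sec:rajchgot} identifies the two factors as Rajchgot polynomials.

\section{Background}\label{sec:background}

\subsection{Permutations}
We write $[n]=\{1,\dots,n\}$, and $\inv(w)$ for the number of inversions of $w\in S_n$. The permutation $ws_i$ is obtained from $w$ by exchanging the entries in positions $i$ and $i+1$. The index $i$ is an \newword{ascent} of $w$ if $w(i)<w(i+1)$, and a \newword{descent} if $w(i)>w(i+1)$. The permutation $w$ is \newword{dominant} if there are no $i<j<k$ with $w(i)<w(k)<w(j)$; this property is preserved by inversion. The \newword{Rothe diagram} of $w$ is
\[
\Rothe(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\}.
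\]

\subsection{Grothendieck polynomials}
Let $s_i$ act on $\ZZ[\bx;\by]$ by exchanging $x_i$ and $x_{i+1}$, and put
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \hd_if=\partial_i(x_{i+1}f),\qquad \od_i=\partial_i-\hd_i .
\]
These operators commute with multiplication by any polynomial fixed by $s_i$. The \newword{double Grothendieck polynomials} are determined by
\[
\fG_{w_0}(\bx;\by)=\prod_{i+j\le n}(x_i+y_j-x_iy_j),\qquad
\fG_w=\od_i\fG_{ws_i}\ \text{ if $i$ is an ascent of $w$},
\]
where $w_0=n\cdots21$. The single polynomials are $\fG_w(\bx)=\fG_w(\bx;0)$.

A \newword{pipe dream} is a subset $P$ of $\{(i,j)\in[n]^2:i+j\le n\}$. Read its rows from top to bottom, each from right to left, recording $s_{i+j-1}$ for the cell $(i,j)$. Starting from the identity, multiply on the right by these letters in turn, skipping any letter that would lower $\inv$. If the result is $w$, we write $P\in\pipes(w)$. Transposition is a bijection from $\pipes(w)$ to $\pipes(w^{-1})$, and the pipe dream formula \cite{FK,KM04} states that
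\[
\fG_w(\bx;\by)=\sum_{P\in\pipes(w)}(-1)^{|P|-\inv(w)}\prod_{(i,j)\in P}(x_i+y_j-x_iy_j).
\]
Thus the highest-degree part of $\fG_w(\bx;\by)$ is $(-1)^{\inv(w)}\fCM_w(\bx;\by)$, where $\fCM_w(\bx;\by)$ is the sum of $\prod_{(i,j)\in P}x_iy_j$ over the $P\in\pipes(w)$ of largest size. Likewise, $\fCM_w(\bx)$ is the sum of $\prod_{(i,j)\in P}x_i$ over the same $P$. So both polynomials have nonnegative coefficients, and
\begin{equation}\label{eq:basic}
\fCM_w(\bx;\by)=\fCM_{w^{-1}}(\by;\bx),\qquad \fCM_w(\bx)=\fCM_w(\bx;1,\dots,1).
\end{equation}

\begin{lemma}\label{lem:top}
If $i$ is an ascent of $w$, then $\hd_i\fCM_{ws_i}(\bx;\by)$ is either $0$ or $\fCM_w(\bx;\by)$. In both cases its coefficients are nonnegative.
\end{lemma}

\begin{proof}
Let $D=\deg\fG_{ws_i}(\bx;\by)$. The operator $\partial_i$ lowers degree by one, while $\hd_i$ preserves it. Hence $\fG_w=(\partial_i-\hd_i)\fG_{ws_i}$ has degree at most $D$, and its part of degree $D$ is $(-1)^{\inv(w)}\hd_i\fCM_{ws_i}(\bx;\by)$.
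\end{proof}

Our base case comes from the classical product formula for dominant permutations \cite{Lascoux}. We include the proof for completeness.

\begin{lemma}\label{lem:dominant}
If $w$ is dominant, then $\fCM_w(\bx;\by)=\bx^{\rajc(w)}\by^{\rajc(w^{-1})}$.
\end{lemma}

\begin{proof}
We claim that $\fG_w=\prod_{(i,j)\in\Rothe(w)}(x_i+y_j-x_iy_j)$. This holds for $w_0$. Otherwise, let $i$ be the first ascent of $w$. No earlier entry is less than $w(i)$, so $ws_i$ is dominant. No later entry lies between $w(i)$ and $w(i+1)$, so rows $i$ and $i+1$ of $\Rothe(w)$ agree, and $\Rothe(ws_i)$ is $\Rothe(w)$ with the cell $(i,w(i))$ added. Since $\od_i(x_i+y_j-x_iy_j)=1$, the claim for $ws_i$ implies the claim for $w$.

Hence $\fCM_w(\bx;\by)=\prod_{(i,j)\in\Rothe(w)}x_iy_j$. For each $i$, the entries after $w(i)$ that exceed $w(i)$ appear in increasing order. So $r_i$ counts the smaller entries after $w(i)$, that is, the cells in row $i$ of $\Rothe(w)$. For the columns, apply this to $w^{-1}$.
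\end{proof}

\subsection{Matrix Schubert varieties and regularity}
The \newword{matrix Schubert variety} $X_w$ consists of the complex $n\times n$ matrices whose northwest $i\times j$ submatrix has rank at most $\#\{k\le i:w(k)\le j\}$ for all $i,j$. Its \newword{regularity} is the largest $b-a$ for which $\mathrm{Tor}_a(\CC[X_w],\CC)_b\ne0$, computed over the standard-graded polynomial ring in the matrix entries.

The ring $\CC[X_w]$ is Cohen--Macaulay of codimension $\inv(w)$ \cite{Fulton}, and its Hilbert series is $\fG_w(1-t,\dots,1-t)/(1-t)^{n^2}$ \cite{KM05}. For a Cohen--Macaulay quotient of a polynomial ring, the regularity is the degree of this numerator minus the codimension \cite[Lemma~2.5]{BV}. Since $\fCM_w(1,\dots,1)\neq0$, we obtain
\begin{equation}\label{eq:reg}
\operatorname{reg}X_w=\deg\fCM_w(\bx)-\inv(w).
\end{equation}

\section{Levels and flat ascents}\label{sec:levels}

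Draw $w$ as the set of \newword{dots} $(i,w(i))$, in matrix coordinates. Write $p\prec q$ if the dot $q$ is southeast of the dot $p$. The \newword{level} $L(p)$ is the largest number of dots in a chain $p\prec\cdots$ starting at $p$. The dot in row $i$ has level $L_i(w)$, and the dot in column $j$ has level $L_j(w^{-1})$. Note that $p\prec q$ implies $L(p)>L(q)$.

Passing from $w$ to $ws_i$ exchanges rows $i$ and $i+1$, and we think of the dots as moving with their rows. If $i$ is an ascent, this deletes the relation between the two dots that move and changes no other relation.

\begin{definition}
An ascent $i$ of $w$ is \newword{flat} if every dot keeps its level when rows $i$ and $i+1$ are exchanged.
\end{definition}

\begin{lemma}\label{lem:flat}
If $w$ is not dominant, then $w$ or $w^{-1}$ has a flat ascent.
\end{lemma}

\begin{proof}
Call a triple of dots $(p,q,q')$ a \emph{pattern} if $p\prec q$, $p\prec q'$, and $q$ is northeast of $q'$. Patterns exist because $w$ is not dominant. Choose one for which the row of $q$ plus the column of $q'$ is least. Transposing the picture replaces $w$ by $w^{-1}$ and interchanges the roles of $q$ and $q'$, so we may assume that $L(q)\le L(q')$.

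Say $q$ is in row $i+1$, and let $d$ be the dot in row $i$. Then $d$ is west of $q'$, since otherwise $(p,d,q')$ would be a pattern with a smaller sum. Therefore $d\prec q'$ and $d\prec q$. In particular, $i$ is an ascent.

Exchanging rows $i$ and $i+1$ deletes only the relation $d\prec q$, so no level rises. If a chain contains both $d$ and $q$, then they are consecutive in it, as they lie in adjacent rows. Replace the part of this chain from $q$ onward by a longest chain starting at $q'$. The new chain has the same first dot, avoids $q$, and is at least as long. So no level falls.
\end{proof}

\section{Degrees and leading terms}\label{sec:degrees}

Let $\eps_1,\dots,\eps_n$ be the standard basis of $\ZZ^n$. For $r\in\ZZ_{\ge0}^n$, put
\[
N(r)=\{\eps_j-\eps_k:\ j<k\ \text{ and }\ r_j+j<r_k+k\}.
\]
When $r=\rajc(w)$, the second inequality says that $L_j(w)>L_k(w)$.

\begin{definition}
A polynomial $f\in\ZZ[\bx]$ has \newword{apex} $r$ if its coefficients are nonnegative, the coefficient of $\bx^r$ is $1$, and for every other monomial $\bx^a$ of $f$, the vector $a-r$ is a sum of elements of $N(r)$, with repetition allowed.
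\end{definition}

\begin{lemma}\label{lem:apex}
Suppose that $f$ has apex $r$, that $r_i>r_{i+1}+1$, and that $\hd_if$ has nonnegative coefficients. Then $\hd_if$ has apex
\[
r'=(r_1,\dots,r_{i-1},\,r_{i+1}+1,\,r_i-1,\,r_{i+2},\dots,r_n).
\]
\end{lemma}

\begin{proof}
Put $\alpha=\eps_i-\eps_{i+1}$, so that $r'=s_ir+\alpha$. The sequence $(r'_j+j)_j$ is the sequence $(r_j+j)_j$ with entries $i$ and $i+1$ exchanged, and $r_i+i>r_{i+1}+(i+1)$. Since $s_i$ preserves the order of every pair $j<k$ other than $(i,i+1)$, we have
\begin{equation}\label{eq:roots}
\alpha\notin N(r)\qquad\text{and}\qquad N(r')=s_iN(r)\cup\{\alpha\}.
\end{equation}
All exponents of $\hd_i\bx^a$ lie on the line $a+\ZZ\alpha$. If $a_i>a_{i+1}+1$, then
\begin{equation}\label{eq:string}
\hd_i\bx^a=\sum_{m=0}^{a_i-a_{i+1}-2}\bx^{s_ia+\alpha+m\alpha},
\end{equation}
and otherwise $\hd_i\bx^a$ has no positive coefficient.

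Every monomial of $\hd_if$ has a positive coefficient, so it occurs in \eqref{eq:string} for some monomial $\bx^a$ of $f$. Its exponent therefore differs from $r'$ by $s_i(a-r)+m\alpha$ with $m\ge0$. By \eqref{eq:roots}, this is a (possibly empty) sum of elements of $N(r')$.

It remains to compute the coefficient of $\bx^{r'}$. Only monomials $\bx^a$ of $f$ with $a-r\in\ZZ\alpha$ can contribute. A sum of vectors $\eps_j-\eps_k$ with $j<k$ is a multiple of $\alpha$ only if every summand is $\alpha$, as one sees by adding the first $h$ coordinates for each $h\ne i$. Since $\alpha\notin N(r)$, we must have $a=r$. By \eqref{eq:string}, the coefficient is $1$.
\end{proof}

Let $A_w(\bx)$ be the coefficient of $\by^{\rajc(w^{-1})}$ in $\fCM_w(\bx;\by)$.

\begin{theorem}\label{thm:induction}
For every $w\in S_n$, the polynomial $A_w$ has apex $\rajc(w)$, and
\[
\fCM_w(\bx;\by)=A_w(\bx)\,A_{w^{-1}}(\by).
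\]
If $i$ is a flat ascent of $w$ and $v=ws_i$, then $A_w=\hd_iA_v$ and $A_{w^{-1}}=A_{v^{-1}}$.
\end{theorem}

\begin{proof}
We show that $\fCM_w(\bx;\by)=A(\bx)B(\by)$ for some $A$ with apex $\rajc(w)$ and some $B$ with apex $\rajc(w^{-1})$. Taking coefficients and using \eqref{eq:basic} then forces $A=A_w$ and $B=A_{w^{-1}}$.

We use downward induction on $\inv(w)$. Lemma~\ref{lem:dominant} covers all dominant permutations, including $w_0$. By \eqref{eq:basic}, the claims for $w$ and $w^{-1}$ are equivalent. So, by Lemma~\ref{lem:flat}, we may assume that $w$ has a flat ascent $i$. Put $v=ws_i$ and $r=\rajc(v)$. By induction, $\fCM_v(\bx;\by)=A_v(\bx)A_{v^{-1}}(\by)$, where the factors have apexes $r$ and $\rajc(v^{-1})$.

The dots keep their columns and their levels, so $\rajc(v^{-1})=\rajc(w^{-1})$. In the rows, we have
\[
L_i(v)=L_{i+1}(w)<L_i(w)=L_{i+1}(v),
\]
and the other levels agree. Hence $r_i>r_{i+1}+1$, and $\rajc(w)$ is the vector $r'$ of Lemma~\ref{lem:apex}. Now consider
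\[
\hd_i\fCM_v(\bx;\by)=(\hd_iA_v)(\bx)\,A_{v^{-1}}(\by).
\]
This has nonnegative coefficients by Lemma~\ref{lem:top}, and hence so does $\hd_iA_v$. By Lemma~\ref{lem:apex}, $\hd_iA_v$ has apex $\rajc(w)$. In particular, the displayed product is nonzero, so it equals $\fCM_w(\bx;\by)$ by Lemma~\ref{lem:top}. This completes the induction. The same computation applies to any flat ascent, which proves the last sentence of the theorem.
\end{proof}

\begin{corollary}\label{cor:leading}
Fix a term order with $x_1<\dots<x_n$ and $y_1<\dots<y_n$. The leading term of $\fCM_w(\bx;\by)$ is $\bx^{\rajc(w)}\by^{\rajc(w^{-1})}$. The polynomial $\fCM_w(\bx)$ has degree $\raj(w)$, and in any term order with $x_1<\dots<x_n$ its leading monomial is $\bx^{\rajc(w)}$.
\end{corollary}

\begin{proof}
Multiplying by $x_j/x_k$ with $j<k$ preserves degree and lowers a monomial in the term order. So a polynomial with apex $r$ is homogeneous, with leading term $\bx^r$. Now apply Theorem~\ref{thm:induction}, noting that $\fCM_w(\bx)=A_{w^{-1}}(1,\dots,1)\,A_w(\bx)$ by \eqref{eq:basic} and that $A_{w^{-1}}(1,\dots,1)\geq1$.
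\end{proof}

\begin{example}
Two flat ascents lead from $14523$ to the dominant permutation $45123$. Going back down, we apply $\hd_2$ and then $\hd_1$. The apex terms are underlined.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
w & (L_1,\dots,L_5) & A_w(\bx)\\ \hline
45123 & (2,1,3,2,1) & \underline{x_1^3x_2^3}\\
41523 & (2,3,1,2,1) & \underline{x_1^3x_2x_3^2}+x_1^3x_2^2x_3\\
14523 & (3,2,1,2,1) & \underline{x_1^2x_2^2x_3^2}
\end{array}
\]
The $\by$-factor is $y_1^2y_2^2y_3^2$ throughout. In general, both sets of variables are needed. For instance, $1342$ is not dominant and has no flat ascent, but its inverse $1423$ has a flat ascent at $1$.
\end{example}

\section{Rajchgot polynomials}\label{sec:rajchgot}

To finish the proof of Theorem~\ref{thm:double}, we match the factors $A_w$ with the polynomials named in \cite{PSW}.

Number the blocks of a set partition $\pi$ of $[n]$ so that $\max\pi_1>\dots>\max\pi_m$. A dot of level $k>1$ is northwest of some dot of level $k-1$, so the $k$th block of $\pi(w)$ is the set of rows of level $k$. Thus $\pi(w)$ and $\rajc(w)$ determine each other.

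Let $\varphi(\pi)$ be the permutation that lists $\pi_m,\dots,\pi_1$ in this order, with each block written decreasingly. Permutations of this form are called \newword{fireworks}. An increasing subsequence of $\varphi(\pi)$ meets each block at most once, and any entry of $\pi_k$ can be followed by $\max\pi_{k-1},\dots,\max\pi_1$. So the dots in the columns of $\pi_k$ have level $k$, and $\pi(\varphi(\pi)^{-1})=\pi$.

\begin{definition}
The \newword{Rajchgot polynomial} of $\pi$ is $\fR_\pi(\bx)=\fCM_{\varphi(\pi)^{-1}}(\bx)$.
\end{definition}

\begin{remark}
We index by rows and inverse fireworks permutations, as in \cite[Section~6.1]{PSW}, so that $\pi(w)$ goes with the variables $\bx$. Indexing by columns, as in \cite[Section~4.2]{PSW}, interchanges $\pi(w)$ and $\pi(w^{-1})$.
\end{remark}

The sorting procedure in the next proof is the fireworks map of \cite{PSW}.

\begin{lemma}\label{lem:sort}
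The polynomial $A_w$ depends only on $\pi(w)$.
\end{lemma}

\begin{proof}
We prove the equivalent statement that $A_{v^{-1}}$ depends only on $\pi=\pi(v^{-1})$. Suppose that $L_i(v)<L_{i+1}(v)$. Then $i$ is a descent of $v$, and exchanging rows $i$ and $i+1$ adds one relation $p\prec q$, for which $L(p)>L(q)$. The old levels still decrease strictly along every chain, so no level changes. Thus $i$ is a flat ascent of $vs_i$, and by Theorem~\ref{thm:induction} we may replace $v$ by $vs_i$ without changing $A_{v^{-1}}$ or $\pi$.

Repeat this until the levels weakly decrease from the top row to the bottom row. Dots of equal level are incomparable, so their columns then appear in decreasing order. We have therefore arrived at $\varphi(\pi)$.
\end{proof}

\begin{theorem}\label{thm:identify}
For every $w\in S_n$, we have $A_w=\fR_{\pi(w)}$.
\end{theorem}

\begin{proof}
Let $v=\varphi(\pi(w))$. By Theorem~\ref{thm:induction} and Lemma~\ref{lem:sort},
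\[
\fR_{\pi(w)}(\bx)=A_v(1,\dots,1)\,A_{v^{-1}}(\bx)=A_v(1,\dots,1)\,A_w(\bx).
\]
So it suffices to show that $A_v$ has only one term. The blocks of $\pi(v)$ are intervals. Let $u$ be the permutation that reverses each of them. Then $\pi(u)=\pi(v)$, so $A_v=A_u$.

We finish with the count used in \cite[Lemma~5.4]{PSW}. The $i$th entry of $\rajc(u)$ is the number of descents $k\ge i$ of $u$, so $\raj(u)$ is the sum of the descents of $u$. If $k\in[n-1]$ is not a descent, then $u$ preserves $[k]$, so no pipe dream for $u$ uses the letter $s_k$. Each letter $s_k$ corresponds to exactly $k$ cells. Hence all pipe dreams for $u$ lie inside one set of $\raj(u)$ cells. By Corollary~\ref{cor:leading}, the largest pipe dreams for $u$ have $\raj(u)$ cells, so there is only one of them. Thus $\fCM_u(\bx;\by)$ is a monomial, and so is $A_u$.
\end{proof}

\begin{thebibliography}{RRR+21}

\bibitem[BV15]{BV}
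B.~Benedetti and M.~Varbaro, \emph{On the dual graphs of Cohen--Macaulay algebras}, Int. Math. Res. Not. IMRN (2015), no.~17, 8085--8115.

\bibitem[CY23]{CY}
C.-A.~Chou and T.~Yu, \emph{Constructing maximal pipedreams of double Grothendieck polynomials}, arXiv:2312.01250.

\bibitem[DMS24]{DMS}
M.~Dreyer, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{On the degree of Grothendieck polynomials}, Algebr. Comb. \textbf{7} (2024), no.~3, 627--658.

\bibitem[FK94]{FK}
S.~Fomin and A.~N.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--189.

\bibitem[Ful92]{Fulton}
W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[Haf22]{Hafner}
E.~S.~Hafner, \emph{Vexillary Grothendieck polynomials via bumpless pipe dreams}, arXiv:2201.12432.

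\bibitem[HMS26]{HMS}
X.~Han, S.~Ma, and S.~C.~C.~Sun, \emph{A coefficient-sum identity for Grothendieck polynomials}, arXiv:2612.30690.

\bibitem[HS26]{HS}
X.~Han and S.~C.~C.~Sun, \emph{Constructing maximal bumpless pipedreams for double Grothendieck polynomials}, arXiv:2605.24511.

\bibitem[KM04]{KM04}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem[KM05]{KM05}
A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem[Las90]{Lascoux}
A.~Lascoux, \emph{Anneau de Grothendieck de la vari\'et\'e de drapeaux}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 1--34.

\bibitem[LS82]{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

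\bibitem[PY24]{PY}
J.~Pan and T.~Yu, \emph{Top-degree components of Grothendieck and Lascoux polynomials}, Algebr. Comb. \textbf{7} (2024), no.~1, 109--135.

\bibitem[PSW24]{PSW}
O.~Pechenik, D.~E~Speyer, and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. (N.S.) \textbf{30} (2024). Our numbering follows arXiv:2111.10681.

\bibitem[RRR+21]{RRRSW}
J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier, and A.~Weigandt, \emph{Degrees of symmetric Grothendieck polynomials and Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1405--1416.

\end{thebibliography}

\end{document}
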